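\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calB}{\mathcal B}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\Hs}{H_{\mathrm{sph}}}

\title{Two octagons and a small non-Hirsch sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Criado and Santos proved, by means of a computer search among topological prismatoids, that there are simplicial $8$-spheres with $18$ vertices whose diameter exceeds the Hirsch bound. We give a short proof of their theorem that needs neither a computer nor prismatoids. We join the boundary of a triangle with a triangulated disk, perform six flips, and glue two balls obtained in this way. The result is a $4$-sphere with $14$ vertices in which two facets are not connected by any non-revisiting path, essentially because $1\not\equiv\pm3\pmod 8$. Four one-point suspensions finish the construction.
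\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Hs(n,d)$ be the largest diameter of the adjacency graph of a simplicial $(d-1)$-sphere with $n$ vertices. In its polar form, the Hirsch conjecture predicted that this diameter is at most $n-d$ whenever the sphere is the boundary of a polytope. Spheres that violate this bound, polytopal or not, are called \emph{non-Hirsch}.

The first non-Hirsch sphere is due to Walkup~\cite{Wal} and has $(n,d)=(56,28)$. Mani and Walkup~\cite{MW} lowered these parameters to $(24,12)$. Polytopal examples came three decades later, with $(86,43)$ in the work of Santos~\cite{San} and $(40,20)$ in that of Matschke, Santos and Weibel~\cite{MSW}. The smallest non-Hirsch spheres that we know of are those of Criado and Santos.

\begin{theorem}[Criado and Santos~{\cite[Theorem 1.1]{CS}}]
\label{thm:main}
Some simplicial $8$-sphere with $18$ vertices has diameter at least $10$. Hence $\Hs(18,9)>9$.
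\end{theorem}

The proof in~\cite{CS} has two parts. One is an extension of Santos' strong $d$-step theorem to topological prismatoids. The other is a suitable prismatoid, found by simulated annealing and presented as a table of $92$ facets. Later work on these prismatoids has shown that they have no convex realization~\cite{Pfe,GMW,CW}, but we are not aware of another proof of the theorem.

In this paper we give a proof that uses neither part. Only basic facts on PL balls and spheres are taken for granted. The main step is the following statement, from which Theorem~\ref{thm:main} follows by the classical argument of Klee and Walkup~\cite{KW}, reproved in Lemma~\ref{lemma:KW}.

\begin{theorem}
\label{thm:four}
There is a simplicial $4$-sphere with $14$ vertices and with two disjoint facets $X$ and $Y$ such that, along every path of facets from $X$ to $Y$, some vertex of $X$ enters or some vertex of $Y$ leaves.
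\end{theorem}

The obstruction that we use is the one of Mani and Walkup (see also \cite[Section~3.6]{KS}). It consists of two edge-disjoint octagons on the same eight vertices, which we write as the cycles with steps $\pm1$ and $\pm3$ in $\mathbb Z/8$. It corresponds to one of the two minimal incidence patterns of~\cite{MSW}, the one found in the examples of~\cite{CS}. The tables of~\cite{CS} also suggested the choice of dimension four, and of joining each octagon with the boundary of a triangle.

The difficulty is to fit this obstruction into a sphere without spending more vertices, and our contribution is a simple way to do so. The join of the boundaries of two triangles is a $3$-sphere whose tetrahedra form a $3\times3$ grid. We place the eight vertices in eight of its cells:
\begin{equation}
\label{eq:grid}
\begin{matrix}0&1&2\\ 3&4&5\\ 6&7&\end{matrix}
\end{equation}
Reading by rows gives the first octagon and reading by columns gives the second. We fill one side of the $3$-sphere with a ball adapted to the rows, and the other side with a ball adapted to the columns. Each of the eight vertices then appears twice. Since a row meets a column in a single cell, its two copies can be merged.

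Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:construction} builds the sphere, and Section~\ref{sec:results} proves the two theorems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Simplicial balls and spheres}
\label{ssec:complexes}

We identify a face of a simplicial complex with its set of vertices, and often write $pqr$ for $\{p,q,r\}$. The join is denoted by $*$, and $\partial F$ is the complex of proper subsets of a set $F$. Two vertices are \emph{neighbors} if they form an edge. In a pure complex, two facets are \emph{adjacent} if they share a \emph{ridge}, that is, a face of codimension one. A \emph{path} is a sequence of facets, each adjacent to the next. Distances and diameters refer to such paths.

All our balls and spheres are simplicial and PL. We use these standard facts~\cite[Chapters 1--3]{RS}:
\begin{itemize}
\item The join of two spheres is a sphere. The join of a sphere $\calS$ and a ball $\calB$ is a ball with boundary $\calS*\partial\calB$.
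\item In a $k$-sphere, the closed star of a vertex is a $k$-ball bounded by the link.
\item The union of two $k$-balls is a $k$-sphere if their intersection is the whole boundary of each. It is a $k$-ball if their intersection is a $(k-1)$-ball in the boundary of each.
\item In a $k$-ball or $k$-sphere, replace a subcomplex that is a $k$-ball by another $k$-ball with the same boundary, whose interior faces are all new. This changes neither the PL type nor the boundary of the complex.
\end{itemize}

\subsection{Flipping and merging}
\label{ssec:moves}

We need two instances of the last fact. Both start with adjacent facets $R\cup\{u\}$ and $R\cup\{v\}$ such that $u$ and $v$ are not neighbors.

The first is a bistellar \emph{flip}~\cite{Pac}. It replaces these two facets by the facets
\[
(R\setminus\{r\})\cup\{u,v\},\qquad r\in R.
\]
The faces created are all those of the new facets that contain $uv$. In particular, $uv$ is the only new edge.

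The second amounts to that flip followed by the contraction of $uv$, but it is as quick to justify it directly.

\begin{lemma}[Merging]
\label{lemma:merge}
Let $R\cup\{u\}$ and $R\cup\{v\}$ be adjacent facets of a $k$-sphere. Assume that $u$ and $v$ are not neighbors and that all their common neighbors lie in $R$. Delete these two facets and, in the remaining ones, replace both $u$ and $v$ by one new vertex $w$. The resulting sets are the facets of a $k$-sphere with one vertex less.
\end{lemma}

\begin{proof}
By assumption the stars of $u$ and $v$ intersect exactly in the simplex $R$, which lies in the boundary of both. So their union is a $k$-ball. Its boundary consists of the facets of the two links other than $R$. The operation replaces this ball by the cone from $w$ over its boundary.
\end{proof}

\subsection{Direct paths and the Hirsch bound}
\label{ssec:hirsch}

\begin{definition}
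A path from a facet $X$ to a facet $Y$ is \emph{direct} if at no step does a vertex of $X$ enter or a vertex of $Y$ leave.
\end{definition}

For example, every non-revisiting path (one in which no vertex leaves and later comes back) is direct.

\begin{lemma}[After Klee and Walkup~\cite{KW}]
\label{lemma:KW}
Suppose that a $(d-1)$-sphere $\calS$ with $n$ vertices has two disjoint facets $X$ and $Y$ with no direct path from $X$ to $Y$. Then $\Hs(2n-2d,n-d)>n-d$.
\end{lemma}

\begin{proof}
We use induction on $n-2d\ge0$. Let $n=2d$. A path from $X$ to $Y$ has at least $d$ steps. If it has exactly $d$, then each of them trades a vertex of $X$ for a vertex of $Y$, so the path is direct. Hence the distance from $X$ to $Y$ exceeds $d$.

If $n>2d$, take a vertex $z\notin X\cup Y$ and let $\calS'$ be the \emph{one-point suspension} of $\calS$ at $z$. That is, replace $z$ by two vertices $z_1,z_2$, and replace each facet $F$ by
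\[
F\cup\{z_1\}\ \text{ and }\ F\cup\{z_2\}\quad\text{if } z\notin F,
\qquad
(F\setminus\{z\})\cup\{z_1,z_2\}\quad\text{if } z\in F.
\]
Subdividing the edge $z_1z_2$ with the vertex $z$ turns $\calS'$ into $\calS*\partial\{z_1,z_2\}$. So $\calS'$ is a $d$-sphere with $n+1$ vertices.

Send each facet of $\calS'$ to the facet $F$ that it comes from. This map takes adjacent facets to adjacent or equal ones, and it does not affect the vertices other than $z,z_1,z_2$. After dropping repetitions, it would turn a direct path from $X\cup\{z_1\}$ to $Y\cup\{z_2\}$ into a direct path from $X$ to $Y$. Thus the inductive hypothesis applies to $\calS'$, for which $n-d$ has the same value.
\end{proof}

\section{A $4$-sphere with $14$ vertices}
\label{sec:construction}

Our vertex set is the disjoint union of
\[
A=\{a_0,a_1,a_2\},\qquad B=\{b_0,b_1,b_2\},\qquad W=\{0,1,\dots,7\}.
\]
Indices in $A$ and $B$ are taken modulo $3$, and arithmetic in $W$ is modulo $8$. The words \emph{even} and \emph{odd} refer only to vertices in $W$. The \emph{trace} of a face is its intersection with $W$.

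Let $\alpha_i=a_ia_{i+1}$ and $\beta_j=b_jb_{j+1}$. The nine sets $\alpha_i\cup\beta_j$ are the tetrahedra of the $3$-sphere $\partial A*\partial B$. Following~\eqref{eq:grid}, write each $w\in W$ in base three and assign to it the tetrahedron
\[
R_w:=\alpha_i\cup\beta_j,\qquad\text{where } w=3j+i,\quad i,j\in\{0,1,2\}.
\]

\subsection{A ball adapted to the rows}
\label{ssec:ball}

\begin{lemma}
\label{lemma:ball}
Let $Q$ be either $\{0,2,4,6\}$ or $\{1,3,5,7\}$. There is a $4$-ball $\calB(Q)$ with vertex set $A\cup B\cup W$ and with the following properties:
\begin{enumerate}
\item Its boundary is $\partial A*\partial B$, and no other face is contained in $A\cup B$.
\item For every $w\in W$, the set $R_w\cup\{w\}$ is a facet, and the neighbors of $w$ in $B$ lie in $R_w$.
\item The set $Q\cup\{a_0\}$ is a facet.
\item The trace of each facet is a subset of some $\{w,w+1\}$, or a triple $\{y-1,y,y+1\}$ with $y\notin Q$, or a subset of $Q$ of size at least three.
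\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calT$ be the following triangulated disk with boundary $\partial B$ (Figure~\ref{fig:disk}). Place the octagon $0,1,\dots,7$ inside the triangle $B$. Triangulate the annulus between them by joining
\[
b_0\ \text{ to }\ 7,0,1,\qquad b_1\ \text{ to }\ 1,2,3,4,\qquad b_2\ \text{ to }\ 4,5,6,7.
\]
Inside the octagon, cut off the four \emph{ears} $\{y-1,y,y+1\}$ with $y\notin Q$, and divide the remaining square $Q$ by a diagonal.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0.5pt,minimum size=12pt,font=\footnotesize}]
\foreach \k in {0,...,7} {\coordinate (v\k) at ({90+45*\k}:1.35);}
\coordinate (b0) at (90:3.9);
\coordinate (b1) at (210:3.9);
\coordinate (b2) at (330:3.9);
\fill[gray!30] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--cycle;
\filldraw[fill=white] (v0)--(v2)--(v4)--(v6)--cycle;
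\draw[very thick] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--cycle;
\draw (b0)--(b1)--(b2)--cycle;
\draw (b0)--(v7) (b0)--(v0) (b1)--(v2) (b1)--(v3) (b2)--(v5) (b2)--(v6);
\draw[dashed] (b0)--(v1) (b1)--(v1) (b1)--(v4) (b2)--(v4) (b2)--(v7) (v0)--(v4);
\foreach \k in {0,...,7} {\node[vx] at (v\k) {$\k$};}
\foreach \k in {0,1,2} {\node[vx] at (b\k) {$b_{\k}$};}
\end{tikzpicture}
\caption{The disk $\calT$ for $Q=\{0,2,4,6\}$. The ears are shaded. Each dashed edge gives one flip.}
\label{fig:disk}
\end{figure}

The join $\partial A*\calT$ is a $4$-ball. Its facets are the unions of an edge $\alpha_i$ with a triangle of $\calT$. It satisfies (1) and (4). It also satisfies (2) for $w=1,4,7$, since $b_0b_11$, $b_1b_24$ and $b_2b_07$ are triangles of $\calT$.

We obtain the rest of (2), and (3), with six flips. Each line below gives an edge $\alpha_i$ and two adjacent triangles of $\calT$, hence two adjacent facets of $\partial A*\calT$ to be flipped.
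\[
\begin{array}{c|c|c|c}
\text{edge of }\partial A&\text{triangles of }\calT&\text{new edge}&\text{one of the new facets}\\ \hline
\alpha_0& b_0b_11,\quad b_001& 0b_1& R_0\cup\{0\}\\
\alpha_2& b_0b_11,\quad b_112& 2b_0& R_2\cup\{2\}\\
\alpha_0& b_1b_24,\quad b_134& 3b_2& R_3\cup\{3\}\\
\alpha_2& b_1b_24,\quad b_245& 5b_1& R_5\cup\{5\}\\
\alpha_0& b_2b_07,\quad b_267& 6b_0& R_6\cup\{6\}\\
\alpha_0& \text{the two halves of }Q&\text{the other diagonal}& Q\cup\{a_0\}
\end{array}
\]
The twelve facets to be removed are distinct. The six new edges are distinct too, and none of them is in $\calT$. So the flips can be performed one after another. Let $\calB(Q)$ be the resulting ball.

Every new face contains a new edge, and hence a vertex of $W$, so (1) still holds. The facets $R_w\cup\{w\}$ with $w=1,4,7$ survive because no flip uses $\alpha_1$. For each of the other five $w$, the vertex $w$ has one neighbor in $B$ before the flips and gains a second one, and both lie in $R_w$. Together with the last column, this gives (2) and (3). Finally, each of the first five flips involves just two vertices of $W$, which are consecutive. The traces created by the last flip are subsets of $Q$ of size three or four. So (4) still holds.
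\end{proof}

\subsection{Gluing rows to columns}
\label{ssec:gluing}

Let $\tau$ be the permutation of the vertices that exchanges $a_i$ with $b_i$ for every $i$ and multiplies the elements of $W$ by $3$. It preserves parity. Since
\[
3(3j+i)\equiv 3i+j\pmod 8,
\]
it transposes the grid~\eqref{eq:grid}, so that $\tau(R_w)=R_{\tau(w)}$. Define
\[
\calB^+:=\calB(\{0,2,4,6\}),\qquad \calB^-:=\tau\bigl(\calB(\{1,3,5,7\})\bigr).
\]
Both balls satisfy part (1) of Lemma~\ref{lemma:ball}, and both have the eight facets $R_w\cup\{w\}$. The other properties read as follows.
\[
\begin{array}{l|c|c}
&\calB^+&\calB^-\\ \hline
R_w\text{ contains the neighbors of }w\text{ in}&B&A\\ \hline
\text{distinguished facet}&X:=\{a_0,0,2,4,6\}&Y:=\{b_0,1,3,5,7\}\\ \hline
\text{possible traces of facets}&\text{subsets of }\{w,w+1\}&\text{subsets of }\{w,w+3\}\\
&\{y-1,y,y+1\},\ y\text{ odd}&\{x-3,x,x+3\},\ x\text{ even}\\
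&3\text{ or }4\text{ even vertices}&3\text{ or }4\text{ odd vertices}
\end{array}
\]
In particular, $\calB^+$ and $\calB^-$ \emph{have no common edge inside $W$}. Indeed, the ends of such an edge of $\calB^+$ differ by $\pm1$ or are both even, while in $\calB^-$ they differ by $\pm3$ or are both odd.

\begin{proposition}
\label{prop:sphere}
The facets of $\calB^+$ and of $\calB^-$, other than the eight facets $R_w\cup\{w\}$, are the facets of a $4$-sphere $\calS$ with $14$ vertices.
\end{proposition}

\begin{proof}
Rename each $w\in W$ as $w^+$ in $\calB^+$ and as $w^-$ in $\calB^-$. By Lemma~\ref{lemma:ball}(1) the two balls now meet exactly in their common boundary, so they form a $4$-sphere with $6+16$ vertices. For $w=0,\dots,7$ in turn, we apply Lemma~\ref{lemma:merge} to the adjacent facets $R_w\cup\{w^+\}$ and $R_w\cup\{w^-\}$, merging $w^+$ and $w^-$ into $w$. This produces $\calS$, provided that the hypotheses of the lemma hold each time.

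The facets deleted before the turn of $w$ contain neither $w^+$ nor $w^-$. So at that point the stars of $w^+$ and $w^-$ are the original ones, with some superscripts erased. In particular, $w^+$ and $w^-$ are not neighbors, and a common neighbor either lies in $A\cup B$ or is an already merged vertex $x\in W$. The latter is impossible, since $xw$ would be an edge of both $\calB^+$ and $\calB^-$. A common neighbor in $B$ lies in $R_w$ because it is a neighbor of $w^+$, and one in $A$ lies in $R_w$ because it is a neighbor of $w^-$.
\end{proof}

\section{A non-Hirsch sphere with $18$ vertices}
\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The sets $X$ and $Y$ are disjoint facets of $\calS$. Suppose that there is a direct path from $X$ to $Y$. Along it, no even vertex enters and no odd vertex leaves.

The number of even vertices in a facet goes from four to zero, changing by at most one at each step. So some facet $F$ of the path has exactly two even vertices. Likewise, some facet $G$ has exactly two odd vertices. By the list of possible traces,
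\[
F\cap W=\{y-1,y,y+1\},\qquad G\cap W=\{x-3,x,x+3\},
\]
for some odd $y$ and even $x$. As $F$ has more even vertices than $G$, it comes earlier in the path. Since $x$ cannot enter, it is already in $F$, and so $x-y\equiv\pm1\pmod 8$. Since $y$ cannot leave, it is still in $G$, and so $x-y\equiv\pm3\pmod 8$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lemma:KW} to $\calS$, with $n=14$ and $d=5$.
\end{proof}

\begin{remark}
The construction is explicit. The disk $\calT$ has $17$ triangles, so each ball has $3\cdot17+6\cdot2=63$ facets and $\calS$ has $2\cdot63-16=110$. The non-Hirsch $8$-sphere is the one-point suspension of $\calS$ at the four vertices $a_1,a_2,b_1,b_2$. Criado and Santos also checked that their spheres are shellable. That property is not part of Theorem~\ref{thm:main}, and we make no claim about the shellability or polytopality of ours.
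\end{remark}

\end{document}
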